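\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remarks}[theorem]{Remarks}
\newenvironment{Examples}{\begin{examples}\rm}{\end{examples}}
\newenvironment{Remarks}{\begin{remarks}\rm}{\end{remarks}}
\newcommand{\qed}{\unskip\nobreak\hfill$\Box$\par\addvspace{\medskipamount}}
\newenvironment{proof}{\par\addvspace{\medskipamount}\noindent{\it Proof}.}{\qed}
\newcommand{\ang}[1]{\left<#1\right>}
\newcommand{\brak}[1]{\left(#1\right)}
\newcommand{\crl}[1]{\left\{#1\right\}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}

\title{A characterization of the increasing convex functionals\\
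that are suprema of countably additive measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give necessary and sufficient conditions for an increasing convex functional on the bounded Borel functions
of a Polish space to have a sup-representation with countably additive measures. The functional is subject to a
measurability assumption, but neither a reference measure nor continuity from above is required.
The conditions are continuity from below, Jensen's inequality and an iterated form of the theorems of Koml\'os
and Egorov. Under the continuum hypothesis, continuity from below and Jensen's inequality for universally
measurable integrands are enough. This simpler characterization is independent of ZFC.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $\Omega$ be a non-empty Polish space, $B_b$ the space of bounded Borel functions $f \colon \Omega \to \R$, and
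$\phi \colon B_b \to \R \cup \crl{+\infty}$ an increasing convex functional that is not identically $+\infty$.
We write $C_b$ and $U_b$ for the continuous and the upper semicontinuous elements of $B_b$, and $ca^+$ for the
Polish space of finite Borel measures on $\Omega$ with the weak topology. With $\ang{f,\mu} := \int f d\mu$ and
$\phi^*(\mu) := \sup_{f \in B_b} (\ang{f,\mu} - \phi(f))$, the question of this paper is when
\begin{equation} \label{rep}
\phi(f) = \sup_{\mu \in ca^+} \brak{\ang{f,\mu} - \phi^*(\mu)} \quad \mbox{for all } f \in B_b.
\end{equation}
By monotone convergence, \eqref{rep} implies the Fatou property
\begin{itemize}
\item[{\bf (F)}] $\phi(f_n) \uparrow \phi(f)$ whenever $f_n, f \in B_b$ and $f_n \uparrow f$ pointwise.
\end{itemize}
The converse holds if $\phi$ respects the null sets of a reference probability measure \cite{Del02, FS}.
There is also a converse for functionals on $C_b$ \cite{Del22, Nen}. But on $B_b$, (F) is not sufficient.

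Cheridito, Kupper and Tangpi \cite[Theorem 1.7]{CKT} obtained \eqref{rep} from three assumptions. The first is a
continuity condition along a fixed sequence of compact sets. The second is that $\phi$ is {\sl lower regular},
meaning that it agrees with
\begin{equation} \label{phir}
\phi_r(f) := \sup \crl{\phi(g) : g \in U_b, \, g \le f}.
\end{equation}
The third is that the supremum defining $\phi^*$ can be restricted to $C_b$. Later results, such as those
of \cite{BCK}, use Choquet's capacitability theorem and depend on continuity from above on $U_b$.
Neither set of assumptions is necessary. The essential supremum with respect to Lebesgue measure on $[0,1]$
satisfies \eqref{rep}, although its conjugate cannot be computed on $C_b$ and it is not continuous
from above on $U_b$. Our purpose is to find conditions on $\phi$ that are equivalent to \eqref{rep} and
do not refer to measures on $\Omega$.

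We need a measurability assumption. Let ${\cal K}$ be the Polish space of compact subsets of $\Omega$
with the Vietoris topology, and let ${\cal S}$ consist of all expressions
\[
g = a + b_1 1_{K_1} + \dots + b_n 1_{K_n}, \quad n \in \N, \; a \in \Q, \; b_i \in \Q_+, \; K_i \in {\cal K},
\]
where $\N = \crl{1,2,\dots}$. As a countable disjoint union of powers of ${\cal K}$, ${\cal S}$ is a Polish space.
We use the same letter for an expression and for the function in $U_b$ that it defines.
\begin{itemize}
\item[{\bf (M)}] The sets $\crl{g \in {\cal S} : \phi(g) > c}$, $c \in \R$, are analytic, and there is an analytic set
${\cal E} \subseteq \crl{(g,r) \in {\cal S} \times \Q : \phi(g) \le r}$ such that
\[
\phi^*(\mu) = \sup_{(g,r) \in {\cal E}} \brak{\ang{g,\mu} - r} \quad \mbox{for all } \mu \in ca^+.
\]
\end{itemize}
Here $\Q$ is discrete. In particular, (M) holds whenever $\phi$ is Borel measurable on ${\cal S}$. Indeed, by
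inner regularity of the measures in $ca^+$, one can then let ${\cal E}$ consist of all pairs with $\phi(g) \le r$.

The first two of our conditions are a local form of domination and Jensen's inequality.
\begin{itemize}
\item[{\bf (S)}] For all $f \in B_b$, $c < \phi(f)$ and $M > 0$, there is a $\mu \in ca^+$ such that
$\phi(f - M 1_N) > c$ for every Borel set $N$ with $\mu(N) = 0$.
\item[{\bf (J)}] $\phi \big( \int_0^1 h_t \, dt \big) \le \sup_t \phi(h_t)$ for every bounded Borel function
$(t,\omega) \mapsto h_t(\omega)$ on $[0,1] \times \Omega$.
\end{itemize}

The third concerns sequences, sequences of sequences, and so on. Let $\N^{<\N}$ be the set of finite
sequences in $\N$, and write $pn$ for the sequence $p$ followed by $n$. A {\sl tree} is a non-empty subset of
$\N^{<\N}$ that contains all initial segments of its elements. It is {\sl well-founded} if it has no infinite branch.
Let $\HH := [0,1]^{\N}$ carry the metric $\sum_i 2^{-i} |x_i - y_i|$. An {\sl iterated sequence} consists of
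\begin{itemize}
\item a well-founded tree $T$ in which every node $p$ is either terminal or has all the successors $pn$, $n \in \N$, and
\item a continuous map $x^p \colon \Omega \to \HH$ for every terminal node $p$.
\end{itemize}
We say that it {\sl converges along} an increasing sequence $(L_j)$ in ${\cal K}$ if maps
$x^p \colon \bigcup_j L_j \to \HH$ can be assigned to the non-terminal nodes in such a way that each of them is the
limit, uniformly on every $L_j$, of a sequence of convex combinations
\[
y_n \in {\rm conv} \crl{x^{pm} : m \ge n}.
\]
Such $y_n$ are called {\sl forward convex combinations}.
\begin{itemize}
\item[{\bf (K)}] For all $f \in B_b$ and $c < \phi(f)$, every iterated sequence converges along some
increasing sequence $(L_j)$ in ${\cal K}$ that satisfies
\begin{equation} \label{adm}
\phi \big( f - 1_{L_1^c} - \dots - 1_{L_J^c} \big) > c \quad \mbox{for all } J \in \N.
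\end{equation}
\end{itemize}
Under a fixed measure, a bounded sequence has forward convex combinations that converge almost everywhere, and
hence almost uniformly. Condition (K) says that this can be repeated at a small cost in terms of $\phi$.
Our main result is the following.

\begin{theorem} \label{thm:main}
If $\phi$ satisfies {\rm (M)}, then the following are equivalent:
\begin{itemize}
\item[{\rm (i)}] $\phi$ has the representation \eqref{rep}
\item[{\rm (ii)}] $\phi$ satisfies {\rm (F)} and {\rm (S)}
\item[{\rm (iii)}] $\phi$ satisfies {\rm (F)}, {\rm (J)} and {\rm (K)}.
\end{itemize}
In this case, there is an analytic set ${\cal A} \subseteq ca^+ \times \R$ such that
\begin{equation} \label{repA}
\phi(f) = \sup_{(\mu,a) \in {\cal A}} \brak{\ang{f,\mu} - a} \quad \mbox{for all } f \in B_b.
\end{equation}
\end{theorem}

The theorem has consequences in the manner of the Krein--\v{S}mulian theorem and of Nikod\'ym's convergence
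theorem. We put $ca := ca^+ - ca^+$.

\begin{corollary} \label{cor}
The representation \eqref{rep} holds in each of the following cases:
\begin{itemize}
\item[{\rm (a)}] $\phi$ satisfies {\rm (M)} and is $\sigma(B_b,ca)$-lower semicontinuous on uniformly bounded sets
\item[{\rm (b)}] $\phi$ satisfies {\rm (F)} and is the pointwise limit of a sequence of functionals that are of the
form \eqref{rep} and Borel measurable on ${\cal S}$.
\end{itemize}
\end{corollary}

With additional set-theoretic axioms, (K) can be exchanged for more familiar conditions. Consider the
following versions of Lusin's theorem and Jensen's inequality.
\begin{itemize}
\item[{\bf (L)}] For all $f \in B_b$, $c < \phi(f)$ and every universally measurable $x \colon \Omega \to \HH$,
there is an $L \in {\cal K}$ such that $x|_L$ is continuous and $\phi(f - 1_{L^c}) > c$.
\item[{\bf (J')}] The inequality in (J) holds for every bounded universally measurable $h$ on $[0,1] \times \Omega$
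such that all $h_t$ and $\int_0^1 h_t \, dt$ belong to $B_b$.
\end{itemize}
A {\sl medial limit} is a positive linear functional ${\rm med} \colon l^{\infty} \to \R$ that extends the ordinary limit
and has the following property. If $(f_n)$ is a uniformly bounded sequence of universally measurable functions on a
Polish space, then ${\rm med}_n f_n$ is universally measurable, and
$\ang{{\rm med}_n f_n,\mu} = {\rm med}_n \ang{f_n,\mu}$ for every finite Borel measure $\mu$.
Medial limits exist under the continuum hypothesis \cite{Mey}, but ZFC does not prove their existence \cite{Lar}.

\begin{theorem} \label{thm:CH}
Let $\phi$ satisfy {\rm (M)}. If a medial limit exists, then \eqref{rep} is equivalent to
\begin{itemize}
\item[{\rm (iv)}] $\phi$ satisfies {\rm (F)}, {\rm (J)} and {\rm (L)}.
\end{itemize}
Under the continuum hypothesis, \eqref{rep} is also equivalent to each of the conditions
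\begin{itemize}
\item[{\rm (v)}] $\phi$ satisfies {\rm (F)} and {\rm (J)}, is lower regular, and \eqref{phir} defines a convex
functional on the bounded universally measurable functions
\item[{\rm (vi)}] $\phi$ satisfies {\rm (F)} and {\rm (J')}.
\end{itemize}
\end{theorem}

So under the continuum hypothesis, Fatou's lemma and Jensen's inequality characterize \eqref{rep}.
The next examples show that this cannot be proved in ZFC, and that neither (J) nor (K) can be omitted from
Theorem \ref{thm:main}.

\begin{Examples} \label{ex}
For a $\sigma$-ideal ${\cal I}$ of subsets of $\Omega$ with $\Omega \notin {\cal I}$, set
\[
\phi_{\cal I}(f) := \inf \crl{a \in \R : \crl{f > a} \in {\cal I}}.
\]
This functional is real-valued, increasing and sublinear, and it satisfies (F). It is of the form \eqref{rep} exactly if
the Borel sets in ${\cal I}$ are the common null sets of a family of probability measures.\\[2mm]
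{\bf 1.} Let $\Omega = \N^{\N}$, and let ${\cal I}$ be generated by the compact sets. Then $\phi_{\cal I}$ satisfies
(M), (F) and (J), but not \eqref{rep}. It is consistent with ZFC that it also satisfies (J').\\[2mm]
{\bf 2.} Let $\Omega = \prod_n \crl{1, \dots, 2^{n+1}}$, and let ${\cal I}$ be generated by the closed nowhere dense sets
\[
A_y := \crl{\omega \in \Omega : \omega_n \neq y_n \mbox{ for all } n}, \quad y \in \Omega.
\]
Then $\phi_{\cal I}$ is lower regular and satisfies (M), (F) and (K), but not \eqref{rep}.
\end{Examples}

\begin{Remarks} $\mbox{}$\\
{\bf 1.} If $K^m \to K$ in ${\cal K}$, then the compact sets $K \cup \bigcup_{l \ge m} K^l$ decrease to $K$. So a
functional that is continuous from above on $U_b$ is upper semicontinuous on ${\cal S}$. Consequently, (M) holds for
all increasing convex functionals built from such functionals by sums, countable suprema and sequential pointwise
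limits.\\[2mm]
{\bf 2.} The second part of (M) is implied by the assumption of \cite{CKT} that $\phi^*$ can be computed on $C_b$.
Since $ca^+$ is second countable, $\phi^*$ can then be computed on a sequence $(h_n)$ in $C_b$, and one can take
${\cal E} = \bigcup_n \crl{(g,r) : g \le h_n, \, r \ge \phi(h_n)}$. We do not know whether Theorem \ref{thm:main}
remains true without (M).
\end{Remarks}

Condition (S) is a variant of the sensitivity condition of Maggis, Meyer-Brandis and Svindland \cite{MMS}.
The closest precedent for (J) is Christensen's theorem \cite{Chr} that a Maharam submeasure with a Fubini property
has a control measure; see also \cite{FZ}. Those results are about $\sigma$-ideals with the countable chain condition,
which we do not assume. The $\sigma$-ideals given by general families of measures are studied in \cite{Debs, Zap}, and
ideals of the kind used in Examples \ref{ex} are familiar from the theory of forcing \cite{BJ, Zap}.
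The idea of taking limits of convex combinations along a Souslin scheme comes from Mokobodzki's separation of
analytic sets of measures with medial limits (see \cite{DM}) and is related to Preiss's convex separation theorem
\cite{Pre}. We combine it with the boundedness theorem for well-founded trees and with a standard device of descriptive
set theory, the tree of attempts to construct a rank function.

Section \ref{sec:constr} contains the main argument, which produces measures from (J) and (K).
Theorem \ref{thm:main}, Corollary \ref{cor} and Theorem \ref{thm:CH} are deduced in Section \ref{sec:char}, and
the examples are verified in Section \ref{sec:ex}.

\section{Construction of representing measures}
\label{sec:constr}

In this section, $\phi$ satisfies (M), (F), (J) and (K). We call an increasing sequence $L = (L_j)$ in ${\cal K}$
{\sl admissible} for $(f,c)$ if \eqref{adm} holds. We associate with it the function
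\[
Z := \sum_j 1_{\Omega \setminus L_j},
\]
which is finite exactly on $\bigcup_j L_j$. Then \eqref{adm} reads $\phi(f - Z \wedge J) > c$ for all $J$.
The first lemma only uses (F) and (K).

\begin{lemma} \label{lem:reg}
For $f_0 \in B_b$ and $c_0 < \phi(f_0)$, there exist $f \in {\cal S}$, $c \in \Q$ and $\eps > 0$ such that
$f \le f_0 - 2\eps$ and $c_0 + 2\eps \le c < \phi(f)$. In particular, $\phi$ is lower regular.
\end{lemma}

\begin{proof}
By (F), there are rationals $c$ and $\eps > 0$ such that $f_1 := f_0 - 3\eps$ satisfies
$c_0 + 2\eps \le c < \phi(f_1)$. Every Borel function $\Omega \to [0,1]$ is obtained from continuous functions
$\Omega \to [0,1]$ by taking pointwise limits along a well-founded tree, since the class of functions so obtained
is closed under sequential pointwise limits. We apply this to an affine rescaling of $f_1$ and regard the result as an
iterated sequence whose coordinates are all equal. By (K), it converges along a sequence $(L_j)$ that is
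admissible for $(f_1,c)$. Induction over the tree shows that the maps $x^p$ coincide with the pointwise limits and are
continuous on each $L_j$. So $f_1$ is continuous on each $L_j$.

Choose a rational $a \le \inf f_1$ and $J \in \N$ with $J \ge \sup f_1 - a$. Then
$f_2 := f_1 1_{L_J} + a 1_{L_J^c}$ satisfies $f_1 - Z \wedge J \le f_2 \le f_1$, and the sets
$K_i := \crl{f_2 \ge a + i \eps}$, $i \in \N$, are compact. For large $n$, the function
$f := a + \eps + \eps \sum_{i \le n} 1_{K_i}$ lies between $f_2$ and $f_2 + \eps$, and therefore has the
required properties.
\end{proof}

We next parametrize ${\cal E}$. Let $\bar{\Omega}$ be a compactification of $\Omega$ with a metric $d$, and write
$\bar{\Omega} \setminus \Omega = \bigcup_m F_m$ for compact sets $F_m$. Let $X$ be the compact space obtained by adding an
isolated point $*$ to $\bar{\Omega}$. The elements of ${\cal S}$ define upper semicontinuous functions on $\bar{\Omega}$.
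If $g$ is defined on a set containing $\Omega$, then $\phi(g)$ stands for $\phi(g|_{\Omega})$.

Since $\phi^* > -\infty$, we can fix a pair $(g_0,r_0) \in {\cal E}$. We enlarge ${\cal E}$ by the pairs
\begin{equation} \label{extra}
(g_0 + l 1_{F_m}, \, r_0), \quad l,m \in \N,
\end{equation}
and split the enlarged set into countably many analytic pieces on which $n, a, b_1, \dots, b_n, r$ are constant.
Each non-empty piece is a continuous image of $\N^{\N}$. So the enlarged set can be listed as
$(g_{\beta}, r_{\beta})$, $\beta \in \N^{\N}$, where
\[
g_{\beta} = a + \sum_{i \le n} b_i 1_{K_i(\beta)}, \qquad \phi(g_{\beta}) \le r_{\beta},
\]
the numbers $n, a, b_i, r_{\beta}$ depend only on $\beta_1$, and the compact sets $K_i(\beta) \subseteq \bar{\Omega}$
depend continuously on $\beta$. We put $g_{\beta}(*) := -r_{\beta}$.

For $s \in \N^k$ with $k \ge 1$, let $K_{i,s}$ be the union of the sets $K_i(\beta)$ over all $\beta$ extending $s$.
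With the numbers belonging to these $\beta$, define
\[
u_s := a + \sum_{i \le n} b_i \brak{1 - k \, d(\cdot, K_{i,s})}^+ \mbox{ on } \bar{\Omega}, \qquad u_s(*) := - r_{\beta},
\]
where $d(\cdot,\emptyset) = +\infty$. The functions $u_s$ are continuous on $X$, and $|u_s|$ is bounded by a constant
depending only on $s_1$. Moreover,
\begin{equation} \label{scheme}
u_t \le u_s \mbox{ if $t$ extends $s$,} \qquad \mbox{and} \qquad u_{\beta|k} \downarrow g_{\beta} \mbox{ as } k \to \infty,
\end{equation}
where $\beta|k := (\beta_1, \dots, \beta_k)$.

Given $f \in {\cal S}$ and $c \in \Q$, we regard $f$ as an upper semicontinuous function on $X$ by setting $f(*) := -c$.
If $L$ is admissible for $(f,c)$, we put $Z(*) := 0$ and $Y := \crl{*} \cup \bigcup_j L_j$.
For $s,m \in \N^{<\N}$, we write $s \le m$ if they have the same length and $s_i \le m_i$ for all $i$. Let
$R(f,c,L)$ consist of the empty sequence and all $m \neq \emptyset$ for which some rational convex combination $u$ of the
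functions $u_s$, $s \le m$, satisfies
\[
u > f - Z \quad \mbox{on } Y.
\]
By \eqref{scheme}, this is a tree. In a well-founded tree, the {\sl rank} of a node is the least ordinal exceeding the
ranks of all its successors, and the rank of the tree is that of the empty sequence.

\begin{lemma} \label{lem:rank}
There is a countable ordinal $\xi > 0$ such that $R(f,c,L)$ is well-founded and of rank less than $\xi$ for all
$f \in {\cal S}$, $c \in \Q$ and all $L$ that are admissible for $(f,c)$.
\end{lemma}

\begin{proof}
Suppose $\alpha$ is an infinite branch of $R(f,c,L)$. Then there are probability measures $\lambda_k$ on the
compact set $\crl{\beta : \beta_i \le \alpha_i \mbox{ for all } i}$ such that
$\int u_{\beta|k} \, \lambda_k(d\beta) \ge f - Z$ on $Y$. By \eqref{scheme}, this remains true if $u_{\beta|k}$ is
replaced by $u_{\beta|l}$ for $l \le k$. Let $\lambda$ be a weak cluster point of $(\lambda_k)$. Letting first $k$ and
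then $l$ tend to infinity gives
\[
g := \int g_{\beta} \, \lambda(d\beta) \ge f - Z \quad \mbox{on } Y.
\]
At the point $*$, this says that $\int r_{\beta} \, \lambda(d\beta) \le c$. Since $g$ is bounded, it also shows that
$g \ge f - Z \wedge J$ on $\Omega$ for large $J$. Hence, $\phi(g) > c$.

On the other hand, $g_{\beta}(\omega)$ is jointly Borel by \eqref{scheme}, and every probability measure on $\N^{\N}$ is a
Borel image of Lebesgue measure. So (J) applies to $\lambda$ conditioned on each of the finitely many values of
$\beta_1$ that have positive probability. Together with convexity, this yields
$\phi(g) \le \int r_{\beta} \, \lambda(d\beta) \le c$, a contradiction. So $R(f,c,L)$ is well-founded.

By (M), the triples $(f,c,L)$ with $L$ admissible for $(f,c)$ form an analytic subset of
${\cal S} \times \Q \times {\cal K}^{\N}$. For a fixed continuous $u$, the inequality $u > f - Z$ holds on $Y$ if and only
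if $u(*) > -c$ and, for all $j$, $u - f > 1-j$ on $L_j$. Each of these conditions is open in $(f,c,L)$. Therefore,
$R$ is a Borel map, and the trees in question form an analytic set of well-founded trees. The ranks in such a set are
bounded by a countable ordinal; see Theorem 31.2 in \cite{Kec}.
\end{proof}

Fix such a $\xi$. For $0 < \eta \le \xi$, choose ordinals $\eta[1] \le \eta[2] \le \dots < \eta$ such that every
$\zeta < \eta$ satisfies $\zeta \le \eta[n]$ for some $n$. Put $0[n] := 0$. Enumerate $\N^{<\N}$ as
$s^0 = \emptyset, s^1, s^2, \dots$ so that every non-empty sequence $s$ comes after its immediate predecessor $s^-$, and let
$\Gamma_k := \crl{s^0, \dots, s^k}$. Each $p \in \N^k$, $k \ge 0$, defines an ordinal-valued function $\rho_p$ on
$\Gamma_k$ by
\[
\rho_p(\emptyset) := \xi, \qquad \rho_p(s^j) := \rho_p \big( (s^j)^- \big) [p_j], \quad j = 1, \dots, k.
\]
In the same way, $\pi \in \N^{\N}$ defines a function $\rho_{\pi}$ on $\N^{<\N}$. For every $\beta \in \N^{\N}$, the ordinals
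$\rho_{\pi}(\beta|k)$ decrease strictly as long as they are positive. Hence,
\begin{equation} \label{bar}
\mbox{for all } \pi, \beta \in \N^{\N}, \mbox{ there is a $k \ge 1$ such that } \rho_{\pi}(\beta|k) = 0.
\end{equation}

\begin{proposition} \label{prop:key}
Let $f \in {\cal S}$, $c \in \Q$ and $\eps > 0$ with $c < \phi(f)$. Then there exist a $\pi \in \N^{\N}$ and a Borel
probability measure $\nu$ on $X$ such that
\[
\ang{u_s,\nu} \le \ang{f,\nu} + \eps \quad \mbox{whenever } \rho_{\pi}(s) = 0.
\]
\end{proposition}

\begin{proof}
Say that $p \in \N^k$ {\sl covers} if a convex combination of the functions $u_s$ with $s \in \Gamma_k$ and
$\rho_p(s) = 0$ dominates $f + \eps$ on $X$. Let $T$ be the tree of all $p$ such that no proper initial segment of
$p$ covers. A node of $T$ is terminal if it covers, and otherwise it has all successors.

\smallskip
Step 1: Suppose $T$ has an infinite branch $\pi$. The functions $u_s - f$ are lower semicontinuous. So
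\[
P_s := \crl{\nu : \ang{u_s - f,\nu} \le \eps}
\]
is a closed subset of the compact convex set of probability measures on $X$. Since $\pi|k$ does not cover, the
minimax theorem \cite{Sion} shows that the sets $P_s$ with $s \in \Gamma_k$ and $\rho_{\pi}(s) = 0$ have a common point.
As $k$ is arbitrary, the proposition follows by compactness.

It remains to show that $T$ has an infinite branch. We assume that it is well-founded and derive a contradiction to
Lemma \ref{lem:rank}.

\smallskip
Step 2: For each terminal $p \in T$, choose a convex combination $\sum_t \lambda^p_t u_t \ge f + \eps$ showing that
$p$ covers. Put $\lambda^p_t := 0$ for all $t$ that do not occur in it. For $s \neq \emptyset$, let
\[
a^p_s := \sum_{t \supseteq s} \lambda^p_t, \qquad v^p_s := \sum_{t \supseteq s} \lambda^p_t u_t,
\]
where $t \supseteq s$ means that $t$ equals or extends $s$. Then $0 \le a^p_s \le 1$, and $|v^p_s|$ is bounded by a
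constant depending only on $s$. So after an affine rescaling of each coordinate, the countable family
$(a^p_s, v^p_s)_{s \neq \emptyset}$ is a continuous map $\Omega \to \HH$. This turns $T$ into an iterated sequence.

By (K), it converges along a sequence $L$ that is admissible for $(f,c)$. We may assume that $\bigcup_j L_j$ is not empty.
Otherwise we replace all $L_j$ by one singleton, along which every iterated sequence converges since $\HH$ is compact.
We thus obtain $a^p_s$ and $v^p_s$ on $\bigcup_j L_j$ for all $p \in T$, and the $a^p_s$ are constants. Set
$v^p_s(*) := a^p_s u_s(*)$, which for terminal $p$ agrees with the definition above.

In the Banach space $l^{\infty}(Y)$, consider the elements
\[
w_s := \frac{u_s - f + Z}{1+Z}, \quad z^p_s := \frac{v^p_s + a^p_s (Z - f)}{1+Z} \quad (s \neq \emptyset),
\qquad z^p_{\emptyset} := \frac{\eps + Z}{1+Z}.
\]
For terminal $p$ and $s \neq \emptyset$, one has $z^p_s = \sum_{t \supseteq s} \lambda^p_t w_t$.
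Since $Z \ge j$ on $\Omega \setminus L_j$, a bounded sequence that converges uniformly on every $L_j \cup \crl{*}$
converges in $l^{\infty}(Y)$ after division by $1+Z$. So for non-terminal $p$, $z^p_s$ is the norm limit of forward convex
combinations of $(z^{pn}_s)_n$, with coefficients that do not depend on $s$.

\smallskip
Step 3: By a {\sl cone} we mean a closed convex cone in $l^{\infty}(Y)$ that contains all non-positive functions.
For $s \neq \emptyset$, let $V(s,0)$ be the smallest cone containing $w_s$. For all $s$ and $\eta > 0$, let $V(s,\eta)$ be the
smallest cone containing
\[
\bigcap_{\zeta < \eta} V(si,\zeta) \quad \mbox{for all } i \in \N.
\]
By \eqref{scheme}, $V(si,0) \subseteq V(s,0)$ for $s \neq \emptyset$. It follows that $V(s,\eta)$ decreases in $\eta$ and,
whenever $V(s,\eta)$ is defined,
\begin{equation} \label{cones}
\bigcap_n V(si,\eta[n]) \subseteq V(s,\eta).
\end{equation}
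We claim that for every $p \in T$ of length $k$,
\begin{equation} \label{claim}
z^p_s - \sum_{i \,:\, si \in \Gamma_k} z^p_{si} \in V(s,\rho_p(s)) \quad \mbox{for all } s \in \Gamma_k.
\end{equation}

The proof is by induction over the well-founded tree $T$. Let $p$ be terminal. For $s \neq \emptyset$, the left side of
\eqref{claim} equals $\lambda^p_s w_s$, which vanishes unless $\rho_p(s) = 0$. For $s = \emptyset$, it equals
$(f + \eps - \sum_t \lambda^p_t u_t)/(1+Z)$, which is non-positive. So \eqref{claim} holds.

Now let $p$ be non-terminal, and assume the claim for all $pn$. Since $\rho_{pn} = \rho_p$ on $\Gamma_k$, passing to
the limit of the convex combinations from Step 2 gives
\begin{equation} \label{limit}
z^p_s - \sum_{i \,:\, si \in \Gamma_{k+1}} z^p_{si} \in V(s,\rho_p(s)) \quad \mbox{for all } s \in \Gamma_k.
\end{equation}
Put $t := s^{k+1}$ and $\eta := \rho_p(t^-)$. For $s \neq t^-$, \eqref{limit} is the same as \eqref{claim}.
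Since $t$ has no successor in $\Gamma_{k+1}$, the claim for $pn$ gives $z^{pn}_t \in V(t,\eta[n])$. These cones decrease
in $n$. So $z^p_t$ lies in all of them, and by \eqref{cones}, in $V(t^-,\eta)$. Adding $z^p_t$ to \eqref{limit} yields
\eqref{claim} for $s = t^-$.

For $p = \emptyset$, the claim says that $V(\emptyset,\xi)$ contains $(\eps + Z)/(1+Z)$, a function with positive infimum.

\smallskip
Step 4: Let $m \in \N^{<\N}$, and let $\eta$ be an ordinal, with $\eta > 0$ if $m = \emptyset$. Suppose that the finite sum
$\sum_{s \le m} V(s,\eta)$ contains a function with positive infimum. We show by induction on $\eta$ that $m$ is a node of
$R(f,c,L)$ of rank at least $\eta$. Note that the functions with positive infimum form an open subset of $l^{\infty}(Y)$.

If $m \neq \emptyset$, then each $V(s,\eta)$, $s \le m$, is contained in $V(s,0)$, which is the closure of
$\crl{\theta w_s - y : \theta \in \Q_+, \, y \ge 0}$. So there are $\theta_s \in \Q_+$ with
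$\sum_{s \le m} \theta_s w_s > 0$ on $Y$. Dividing by $\sum_s \theta_s$ shows that $m \in R(f,c,L)$.
For $\zeta < \eta$, the cone $V(s,\eta)$ is contained in the closure of the increasing union
$\bigcup_I \sum_{i \le I} V(si,\zeta)$. So for large $I$, the sum $\sum_{t \le mI} V(t,\zeta)$ contains a function with positive
infimum. By the induction hypothesis, the successor $mI$ of $m$ has rank at least $\zeta$. Hence, $m$ has rank at least $\eta$.

By Step 3, this applies to $m = \emptyset$ and $\eta = \xi$. So $R(f,c,L)$ has rank at least $\xi$, contrary to
Lemma \ref{lem:rank}.
\end{proof}

\section{Derivation of the characterizations}
\label{sec:char}

{\bf Proof of Theorem \ref{thm:main}}\\
(i) $\Rightarrow$ (ii): (F) follows from monotone convergence, and (S) holds with any $\mu$ satisfying
$\ang{f,\mu} - \phi^*(\mu) > c$.

\smallskip
(ii) $\Rightarrow$ (iii): To prove (J), let $f = \int_0^1 h_t \, dt$, $c < \phi(f)$ and $M > 2 \sup |h|$, and take $\mu$ from (S).
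By the strong law of large numbers and Fubini's theorem, there are $t_1, t_2, \dots$ such that
$f_n := (h_{t_1} + \dots + h_{t_n})/n$ converges to $f$ outside a Borel $\mu$-null set $N$. Then (F) and convexity give
\[
c < \phi(f - M 1_N) \le \phi \big( \liminf_n f_n \big) \le \liminf_n \phi(f_n) \le \sup_t \phi(h_t).
\]

To prove (K), fix $f$, $c < \phi(f)$ and an iterated sequence. Starting from $L_0 = \emptyset$, we construct the sets $L_j$
and the maps $x^p$ on $L_j$ recursively. Suppose that $f_j := f - \sum_{1 \le i \le j} 1_{L_i^c}$ satisfies $\phi(f_j) > c$,
and that on $L_j$, each non-terminal $x^p$ is a uniform limit of forward convex combinations of $(x^{pn})_n$.
Take $\mu$ from (S) for $f_j$, $c$ and $M = 1$.

By recursion over the tree, we extend the $x^p$ from $L_j$ to Borel maps on $\Omega$. Assume this has been done for the
successors of $p$, and take forward convex combinations of $(x^{pn})_n$ that converge to $x^p$ uniformly on $L_j$.
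By weak compactness in $L^2(\mu)$ and Mazur's lemma, they have further forward convex combinations $y^p_n$ that converge
$\mu$-almost everywhere. These still converge to $x^p$ uniformly on $L_j$. So the coordinatewise upper limit of
$(y^p_n)_n$ extends $x^p$.

The tree is countable. Therefore, Egorov's theorem and inner regularity give compact sets
$L_j \subseteq K_1 \subseteq K_2 \subseteq \dots$ such that $\mu$ is carried by $\bigcup_i K_i$ and all sequences
$(y^p_n)_n$ converge uniformly on each $K_i$. By (S) and (F), $\phi(f_j - 1_{K_i^c}) > c$ for some $i$. We put
$L_{j+1} := K_i$ and keep the values of the $x^p$ on this set.

This defines an admissible sequence $(L_j)$ and maps $x^p$ on $\bigcup_j L_j$. For non-terminal $p$ and each $j$, some element of
${\rm conv} \crl{x^{pn} : n \ge j}$ is within $1/j$ of $x^p$ on $L_j$. So the iterated sequence converges along $(L_j)$.

\smallskip
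(iii) $\Rightarrow$ (i) and \eqref{repA}: We use the notation of Section \ref{sec:constr}. Let ${\cal W}$ be the set of all
$(\mu,\tau,a) \in ca^+ \times \R_+ \times \R$ for which there is a $\pi \in \N^{\N}$ such that
\[
\ang{u_s,\mu} + \tau u_s(*) \le a \quad \mbox{whenever } \rho_{\pi}(s) = 0.
\]
As the projection of a closed set, ${\cal W}$ is analytic. It is invariant under multiplication by positive numbers,
and by \eqref{scheme} and \eqref{bar}, its elements satisfy
\begin{equation} \label{W1}
\ang{g,\mu} - \tau r \le a \quad \mbox{for all } (g,r) \in {\cal E}.
\end{equation}

Let $f_0 \in B_b$ and $c_0 < \phi(f_0)$. Choose $f,c,\eps$ by Lemma \ref{lem:reg} and $\pi,\nu$ by Proposition
\ref{prop:key}, and put $a := \ang{f,\nu} + \eps$. Again by \eqref{scheme} and \eqref{bar}, $\ang{g_{\beta},\nu} \le a$ for all
$\beta$. Applied to the pairs \eqref{extra}, this shows that $\nu(F_m) = 0$ for all $m$. Hence, $\nu = \mu + \tau \delta_*$ with
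$\mu \in ca^+$ and $\mu(\Omega) + \tau = 1$. So $(\mu,\tau,a) \in {\cal W}$, and
\begin{equation} \label{W2}
a = \ang{f,\mu} - \tau c + \eps \le \ang{f_0,\mu} - \tau c_0 - \eps.
\end{equation}
For $f_0 = g_0$, \eqref{W1} and \eqref{W2} force $\tau > 0$. Therefore, ${\cal W}$ contains an element $(\mu_0,1,a_0)$. The set
\[
{\cal A} := \crl{(\mu,a) : (\mu,1,a) \in {\cal W}} \cup \crl{(\mu_0 + \mu, a_0 + a) : (\mu,0,a) \in {\cal W}}
\]
is analytic, and by (M) and \eqref{W1}, $\phi^*(\mu) \le a$ for all $(\mu,a) \in {\cal A}$. So for every $f_0 \in B_b$,
\[
\phi(f_0) \ge \sup_{\mu \in ca^+} \brak{\ang{f_0,\mu} - \phi^*(\mu)} \ge \sup_{(\mu,a) \in {\cal A}} \brak{\ang{f_0,\mu} - a}.
\]
Given $c_0 < \phi(f_0)$, take $(\mu,\tau,a)$ as in \eqref{W2}. If $\tau > 0$, the pair $(\mu/\tau,a/\tau)$ shows that the last
supremum exceeds $c_0$. If $\tau = 0$, the pairs $(\mu_0 + n\mu, a_0 + na)$, $n \in \N$, show that it is $+\infty$.
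This proves \eqref{rep} and \eqref{repA}.
\qed

\bigskip
\noindent
{\bf Proof of Corollary \ref{cor}}\\
We check (ii) of Theorem \ref{thm:main}. In case (a), (F) is clear. Given $f$, $c$ and $M$, there are finitely many
$\mu_i \in ca$ such that $\phi(g) > c$ whenever $|g-f| \le M$ and $\ang{g,\mu_i} = \ang{f,\mu_i}$ for all $i$.
So (S) holds with $\mu = \sum_i |\mu_i|$.

In case (b), $\phi = \lim_n \phi_n$ is Borel measurable on ${\cal S}$ and hence satisfies (M). For given $f$, countably many
measures suffice to approach the suprema in the representations of all $\phi_n(f)$. Let $\mu \in ca^+$ dominate them.
Then $\phi_n(f - M 1_N) = \phi_n(f)$ for all $n$ if $\mu(N) = 0$. This gives (S).
\qed

\bigskip
\noindent
{\bf Proof of Theorem \ref{thm:CH}}\\
Assume \eqref{rep}. Then (L) follows from Lusin's theorem, and (J') from Fubini's theorem for the completion of
$dt \otimes \mu$. By inner regularity, $\phi_r(f)$ equals the right side of \eqref{rep} for every bounded
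universally measurable $f$. So (iv), (v) and (vi) hold.

\smallskip
Now assume that a medial limit exists. By Theorem \ref{thm:main}, (iv) implies \eqref{rep} if we can deduce (K) from (L).
Given an iterated sequence, define $x^p := {\rm med}_n x^{pn}$ coordinatewise, by recursion over the tree.
These countably many maps can be regarded as one universally measurable map into $\HH$. For $c < \phi(f)$, repeated use
of (L) gives compact sets $K_j$ on which all $x^p$ are continuous and such that
$\phi(f - \sum_{j \le J} 1_{K_j^c}) > c$ for all $J$. The sets $L_j := K_1 \cup \dots \cup K_j$ satisfy \eqref{adm}, and all
$x^p$ are continuous on them.

For non-terminal $p$ and finite signed measures $\nu_1, \dots, \nu_j$ on $L_j$, one has
\[
\sum_{i \le j} \ang{x^p_i,\nu_i} = {\rm med}_n \sum_{i \le j} \ang{x^{pn}_i,\nu_i}
\le \sup_{n \ge j} \sum_{i \le j} \ang{x^{pn}_i,\nu_i}.
\]
By the Hahn--Banach theorem in $C(L_j)^j$, there is a $y_j \in {\rm conv} \crl{x^{pn} : n \ge j}$ whose first $j$
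coordinates are within $1/j$ of those of $x^p$ on $L_j$. So the iterated sequence converges along $(L_j)$, and (K) holds.

\smallskip
Finally, assume the continuum hypothesis. Then medial limits exist, and it is enough to show that each of (v) and (vi)
implies (L). Suppose that (L) fails for $f$, $c < \phi(f)$ and $x$. Let ${\cal D}$ be the family of countable unions of compact
sets on which $x$ is continuous. Since $x$ is continuous on finite unions of such sets, (F) gives
\begin{equation} \label{small}
\phi(f - 1_{D^c}) \le c \quad \mbox{for all } D \in {\cal D}.
\end{equation}
By Lusin's theorem and the continuum hypothesis, there is an increasing family $(D_{\eta})_{\eta < \omega_1}$ in ${\cal D}$
such that every $\mu \in ca^+$ is carried by some $D_{\eta}$. In particular, the $D_{\eta}$ cover $\Omega$.

Let $t \mapsto \eta(t)$ be a bijection from $[0,1]$ to $\omega_1$, and put $A := \{(t,\omega) : \omega \notin D_{\eta(t)}\}$.
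Every finite Borel measure on $[0,1] \times \Omega$ is carried by a set $[0,1] \times D_{\eta}$. The intersection of $A$ with this
set is Borel, since its $t$-sections are Borel and only countably many of them are non-empty. So $A$ is universally
measurable. For each $\omega$, only countably many $t$ satisfy $(t,\omega) \in A$. Hence, $h_t := f - 1_A(t,\cdot)$ satisfies
$\int_0^1 h_t \, dt = f$, while $\phi(h_t) \le c$ by \eqref{small}. So (vi) fails.

To see that (v) fails too, fix $k \in \N$. List the Borel sets that are not contained in a member of ${\cal D}$ as
$B_{\eta}$, $\eta < \omega_1$; by \eqref{small}, $\Omega$ is one of them. Since ${\cal D}$ contains all countable sets,
$B_{\eta} \setminus D_{\eta}$ is uncountable. So we can recursively pick $k$ new points in each $B_{\eta} \setminus D_{\eta}$.
Let $N_i$ be the set of the $i$-th points. The sets $N_1, \dots, N_k$ are disjoint, and they are universally measurable
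because they meet each $D_{\eta}$ in a countable set. If $g \in U_b$ and $g \le f - 1_{N_i}$, then the Borel set $\crl{g > f-1}$ does
not meet $N_i$. So it is contained in some $D \in {\cal D}$, and $g \le f - 1_{D^c}$. By \eqref{small},
$\phi_r(f - 1_{N_i}) \le c$. Under (v), this gives
\[
\phi(f - 1/k) \le \phi_r \Big( f - \frac{1}{k} \sum_{i \le k} 1_{N_i} \Big) \le c
\]
for all $k$, which contradicts (F).
\qed

\section{Verification of the examples}
\label{sec:ex}

{\bf Proof for Example \ref{ex}.1}\\
One has $\phi_{\cal I}(a + \sum_i b_i 1_{K_i}) = a$. So (M) holds, and $\phi_{\cal I}^* \equiv +\infty$, which rules out \eqref{rep}.

To prove (J), let $h$ be bounded and Borel with $\phi_{\cal I}(h_t) \le c$ for all $t$. Then all $t$-sections of $\crl{h > c}$ are
contained in $\sigma$-compact sets. By the Burgess--Hillard theorem (see Section 35.G of \cite{Kec}), $\crl{h > c}$ is therefore
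covered by countably many Borel sets $B_n$ with compact $t$-sections. The functions
$t \mapsto \max \crl{\omega_k : (t,\omega) \in B_1 \cup \dots \cup B_k}$, with $\max \emptyset := 0$, are finite and Lebesgue
measurable. By the Borel--Cantelli lemma, there is an $\alpha \in \N^{\N}$ such that for almost all $t$, the set $\crl{h_t > c}$
is contained in the $\sigma$-compact set $\crl{\omega : \omega_k \le \alpha_k \mbox{ for large } k}$. Outside this set,
$\int_0^1 h_t \, dt \le c$. This proves (J).

In Laver's model, there is a set $E \subseteq [0,1]$ of cardinality $\aleph_1$ and outer Lebesgue measure one, and ${\cal I}$ is
closed under unions of $\aleph_1$ sets; see Chapter 7 of \cite{BJ}. Let $h$ be as in (J') with $\phi_{\cal I}(h_t) \le c$ for all $t$.
If $\int_0^1 h_t(\omega) \, dt > c$, then $\crl{t : h_t(\omega) > c}$ has positive measure and so meets $E$. Hence,
$\{\int_0^1 h_t \, dt > c\} \subseteq \bigcup_{t \in E} \crl{h_t > c} \in {\cal I}$, and (J') holds in this model.
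\qed

\bigskip
\noindent
{\bf Proof for Example \ref{ex}.2}\\
If $\lambda$ is the product of the uniform distributions, then
$\int 1_{A_y} \lambda(dy) = \prod_n (1 - 2^{-n-1}) \ge 1/2$. So every non-zero $\mu \in ca^+$ charges some $A_y$.
It follows that $\phi_{\cal I}^* \equiv +\infty$, and that $\phi_{\cal I}^*$ can be computed on the analytic set of pairs
$(a + b 1_{A_y}, a)$. In particular, \eqref{rep} fails.

Call a non-empty compact set {\sl thick} if none of its non-empty relatively open subsets is contained in one of the sets $A_y$.
By Baire's theorem, thick sets do not belong to ${\cal I}$. We claim that for every Borel set $A \notin {\cal I}$ and every iterated
sequence, there is a thick $L \subseteq A$ such that the iterated sequence converges along $L, L, \dots$

Give $A$ a finer Polish topology and remove all its open subsets that belong to ${\cal I}$. What remains is a non-empty
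Polish space $G$ in which no non-empty open set is contained in an $A_y$. Fix a complete metric on $G$. For non-terminal $p$,
define $x^p$ on $G$ recursively as the pointwise limit of $(x^{pn})_n$ along a fixed free ultrafilter. By Blumberg's theorem
\cite{BG}, every real function on $G$ has a continuous restriction to a dense set. Since $\HH$ is a continuous image of the
Cantor set, the same is true for maps into $\HH$. So there is a dense $B \subseteq G$ such that all $x^p|_B$ are continuous.

If $U \subseteq G$ is open and non-empty, then the open sets $\crl{y : \omega \notin A_y}$, $\omega \in U \cap B$, cover the
compact space $\Omega$. So $U \cap B$ has a finite subset that is contained in no $A_y$. Enumerate the nodes of the tree, and
construct finite sets $E_1 \subseteq E_2 \subseteq \dots \subseteq B$, starting from a singleton. Given $E_k$, proceed as follows.
\begin{itemize}
\item Choose $n_k \ge k$ such that $x^{pn_k}$ is within $2^{-k}$ of $x^p$ on $E_k$ for all non-terminal $p$ among the first $k$ nodes.
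\item Around each point of $E_k$, choose an open ball $U$ of radius less than $2^{-k}$ such that these $x^{pn_k}$ and the maps at
the first $k$ nodes oscillate by less than $2^{-k}$ on $U \cap B$. For $k \ge 2$, let the closure of $U$ lie in a ball of stage $k-1$.
\item For each of these balls $U$, add to $E_k$ a finite subset of $U \cap B$ that is contained in no $A_y$. This gives $E_{k+1}$.
\end{itemize}
The closure $L$ of $\bigcup_k E_k$ in $G$ is covered by the balls of each stage. So it is compact, and $G$ and $\Omega$ induce the
same topology on it. It is thick by the third step. By the second step, each $x^p$ extends continuously from $\bigcup_k E_k$ to
$L$, and for terminal $p$, the extension is the given map. For non-terminal $p$ and large $k$, the extensions of $x^{pn_k}$ and
$x^p$ differ by at most $3 \cdot 2^{-k}$. This proves the claim.

Applying the claim to $A = \crl{f > c'}$ with $c < c' < \phi_{\cal I}(f)$ gives (K). Lower regularity then follows from Lemma
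\ref{lem:reg}. The claim also shows that a compact set lies outside ${\cal I}$ if and only if it has a thick subset. For open
$U \subseteq \Omega$, the set $\crl{(L,y) : L \cap U \subseteq A_y}$ is closed in ${\cal K} \times \Omega$, and so is its projection to
${\cal K}$. Hence, the thick sets form a Borel subset of ${\cal K}$, and ${\cal K} \setminus {\cal I}$ is analytic. Finally, for
$g \in {\cal S}$, the set $\crl{g > c}$ is compact and depends on $g$ in a Borel way, and $\phi_{\cal I}(g) > c$ if and only if
$\crl{g > c} \notin {\cal I}$. So (M) holds.
\qed

\begin{thebibliography}{99}

\bibitem{BCK}
D. Bartl, P. Cheridito and M. Kupper (2019). Robust expected utility maximization with medial limits.
J. Math. Anal. Appl. 471(1-2), 752--775.

\bibitem{BJ}
T. Bartoszy\'nski and H. Judah (1995). Set Theory. On the Structure of the Real Line. A K Peters.

\bibitem{BG}
J.C. Bradford and C. Goffman (1960). Metric spaces in which Blumberg's theorem holds.
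Proc. Amer. Math. Soc. 11, 667--670.

\bibitem{CKT}
P. Cheridito, M. Kupper and L. Tangpi (2021). Representation of increasing convex functionals with countably additive
measures. Studia Math. 260, 121--140.

\bibitem{Chr}
J.P.R. Christensen (1978). Some results with relation to the control measure problem.
In: Vector Space Measures and Applications II. Lecture Notes in Math. 645, Springer.

\bibitem{Debs}
G. Debs (1995). Polar $\sigma$-ideals of compact sets. Trans. Amer. Math. Soc. 347, 317--338.

\bibitem{Del02}
F. Delbaen (2002). Coherent risk measures on general probability spaces.
In: Advances in Finance and Stochastics. Springer, 1--37.

\bibitem{Del22}
F. Delbaen (2022). Convex increasing functionals on $C_b(X)$ spaces. arXiv:2209.08140.

\bibitem{DM}
C. Dellacherie and P.-A. Meyer (1988). Probabilities and Potential C. North-Holland.

\bibitem{FZ}
I. Farah and J. Zapletal (2004). Between Maharam's and von Neumann's problems. Math. Res. Lett. 11, 673--684.

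\bibitem{FS}
H. F\"ollmer and A. Schied (2016). Stochastic Finance: An Introduction in Discrete Time. 4th Ed. De Gruyter.

\bibitem{Kec}
A.S. Kechris (1995). Classical Descriptive Set Theory. Graduate Texts in Mathematics 156. Springer.

\bibitem{Lar}
P.B. Larson (2009). The filter dichotomy and medial limits. J. Math. Log. 9(2), 159--165.

\bibitem{MMS}
M. Maggis, T. Meyer-Brandis and G. Svindland (2018). Fatou closedness under model uncertainty.
Positivity 22, 1325--1343.

\bibitem{Mey}
P.-A. Meyer (1973). Limites m\'ediales, d'apr\`es Mokobodzki.
S\'eminaire de Probabilit\'es VII. Lecture Notes in Math. 321, Springer, 198--204.

\bibitem{Nen}
M. Nendel (2022). Lower semicontinuity of monotone functionals in the mixed topology on $C_b$. arXiv:2210.09133.

\bibitem{Pre}
D. Preiss (1973). The convex generation of convex Borel sets in Banach spaces. Mathematika 20, 1--3.

\bibitem{Sion}
M. Sion (1958). On general minimax theorems. Pacific J. Math. 8, 171--176.

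\bibitem{Zap}
J. Zapletal (2008). Forcing Idealized. Cambridge Tracts in Mathematics 174. Cambridge University Press.

\end{thebibliography}
\end{document}
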